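\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\HAck}{\mathbf F_{\omega^\omega}}
\newcommand{\conf}[1]{\langle #1\rangle}
\newcommand{\oneone}{$1{\leadsto}1$}
\newcommand{\regone}{\textsc{reg}${\leadsto}1$}
\newcommand{\regreg}{\textsc{reg}${\leadsto}$\textsc{reg}}
\newcommand{\smallsection}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\restate}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\smallskip}

\newcommand{\thmtwo}{For weak MPDAs with two stacks, \regreg\ reachability is NP-complete, and can be decided in time $2^{O(|Q|)}n^{O(1)}$ on inputs of size $n$. It is NP-hard already in the \oneone\ variant for strongly normed automata.}
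\newcommand{\propthree}{For stateless normed MPDAs with three stacks, \oneone\ reachability is NP-hard.}
\newcommand{\thmweak}{For weak MPDAs, \regone\ reachability is $\HAck$-complete. The \oneone\ variant is $\HAck$-hard already for three stacks and two states, and for normed automata with three stacks and three states.}
\newcommand{\thmstrong}{For strongly normed MPDAs, the backward reachability set of a regular set is effectively regular, and \regreg\ reachability is $\HAck$-complete. The \oneone\ variant is $\HAck$-hard already for two stacks.}

\begin{document}

\title[Weak multi-pushdown automata: two stacks versus three]{Reachability in weak multi-pushdown automata:\\ two stacks versus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multi-pushdown automaton is weak if its control can only descend along a partial order. Czerwi\'nski, Hofman and Lasota proved that reachability is NP-complete for weak automata that are strongly normed. We determine, for every number of stacks, what happens without this hypothesis. With two stacks, reachability between regular sets is still NP-complete, and it is polynomial when the number of states is bounded. From three stacks on, reachability of a single configuration is complete for the hyper-Ackermannian class $\HAck$, already with two states. We also prove $\HAck$-completeness for strongly normed automata with arbitrary control, and compute their backward reachability sets. This answers the five questions left open by those authors.
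\end{abstract}

\maketitle

\section{Introduction}

We study the complexity of reachability in automata with several stacks and a restricted finite control. In one step such an automaton pops a symbol from one stack and pushes words on all of them. With unrestricted control, two stacks simulate a Turing machine.

\smallsection{Weak control.}
Czerwi\'nski, Hofman and Lasota~\cite{CHL13} introduced \emph{weak} multi-pushdown automata, in which a control state that has been left is never entered again. The model is motivated by context-bounded analysis of concurrent recursive programs~\cite{QR05}. Its stateless fragment contains communication-free Petri nets~\cite{E97} and is closely related to partially-commutative context-free grammars~\cite{CL12}.

\smallsection{The role of normedness.}
The main theorem of~\cite{CHL13} states that reachability between regular sets of configurations is NP-complete for weak automata that are \emph{strongly normed}: in every state, every top symbol can be made to disappear. Without this hypothesis, the same paper proves undecidability for regular targets, using three stacks, and decidability for singleton targets. For the latter problem it gives NP-hardness and no upper complexity bound, and it names the exact complexity as its most interesting open question. It also asks whether undecidability and NP-hardness hold with two stacks, how hard reachability is for strongly normed automata with arbitrary control, and whether their backward reachability sets are computable.

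\smallsection{Contributions.}
We show that strong normedness can be removed from the NP-completeness theorem exactly when there are at most two stacks, and we find the complexity in the other cases.

Our first main result is that, with two stacks, reachability between regular sets is NP-complete for all weak automata. The two stacks form a tape on which a context-free derivation is carried out. The interaction of a part of the tape with the rest is described by a short bit vector, and only polynomially many such vectors occur in any one run.

Our second main result is that reachability of a single configuration in weak automata is $\HAck$-complete. In particular, it has no primitive recursive or even multiply-recursive algorithm. Three stacks and two states suffice for hardness, and neither number can be lowered. The simulation takes place entirely within one control state. The second state serves only to provide emptiness tests, and we show that such tests on three stacks let one stack symbol read the identity of another.

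We also settle the two questions about strongly normed automata with arbitrary control. This part adapts familiar techniques for lossy channels.

\smallsection{Related research.}
The closest work is~\cite{CHL13}, and we know of no later progress on its questions. From it we take the notion of a relevant symbol occurrence, the idea of ordering configurations by deletion of irrelevant occurrences, and the use of a sink state to obtain normedness. Weak control has also been studied for process rewrite systems~\cite{KRS09}. K\"ocher and Kuske~\cite{KK25} give efficient algorithms for trace-pushdown systems; in terms of disjoint stacks, their conditions do not let a rule push on a stack other than the one it pops.

Our lower bounds start from the theorem of Chambart and Schnoebelen on lossy channels~\cite{CS08}, and use the known duality between losses and insertions (see~\cite{CFI96,OW07} for insertion errors). The upper bounds use the length function theorem of Schmitz and Schnoebelen~\cite{SS11}. The bit vectors for two stacks are a compressed form of the crossing information used for two-way automata~\cite{Sh59}.

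\smallsection{Outline.}
Sections~\ref{sec:mpda} and~\ref{sec:reg} define the model and the problems, and Section~\ref{sec:summary} states the results. The proofs are grouped by complexity: NP-completeness in Section~\ref{sec:np}, hyper-Ackermannian upper bounds in Section~\ref{sec:upper}, and the matching lower bounds in Section~\ref{sec:lower}.

\section{Multi-pushdown automata}\label{sec:mpda}

We follow~\cite{CHL13}, omitting input letters. A \emph{multi-pushdown automaton} (MPDA) with $k$ stacks has a finite set $Q$ of states, disjoint finite stack alphabets $S_1,\dots,S_k$, and finitely many rules
\[
q,\,X\ \to\ q',\,\alpha_1,\dots,\alpha_k
\qquad (X\in S_1\cup\dots\cup S_k,\quad \alpha_i\in S_i^*).
\]
A \emph{configuration} is a tuple $c=\conf{q,\beta_1,\dots,\beta_k}$ with $\beta_i\in S_i^*$, the top of a stack being on the left. Its size is $|c|=\sum_i|\beta_i|$. The rule above applies in state $q$ when $X$ is on top of its stack. It pops $X$, pushes each $\alpha_i$ on stack $i$, and enters $q'$. We write $c\leadsto c'$ if some run leads from $c$ to $c'$, and $L\leadsto K$ if some run leads from the set $L$ to the set $K$.

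Along a run, the symbol occurrences pushed by a transition are the children of the occurrence it pops, and all other occurrences persist. The \emph{descendants} of an occurrence are itself, its children, their children, and so on.

An MPDA is \emph{stateless} if $|Q|=1$. It is \emph{weak} if $Q$ can be partially ordered so that $q'\le q$ in every rule. It is \emph{normed} if all stacks can be emptied from every configuration, and \emph{strongly normed} if this can always be done by transitions that keep the state. In the strongly normed case any top symbol can be \emph{cancelled}, that is, removed with no other effect: replay the run that empties the configuration consisting of this symbol alone. The word \emph{unnormed} means that no normedness is assumed.

\section{Regular sets and reachability}\label{sec:reg}

\smallsection{Regular sets.}
A set of configurations is \emph{regular} if it is a finite union of products $\{q\}\times L_1\times\dots\times L_k$, where the $L_i\subseteq S_i^*$ are regular. It is presented by listing the products, with a nondeterministic automaton for each $L_i$. These are the regular sets of~\cite{CHL13}, and for fixed $k$ the presentation used there is polynomially equivalent to ours.

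\smallsection{Reachability.}
The \regreg\ problem asks, for an MPDA and regular sets $L$ and $K$, whether $L\leadsto K$. In the \regone\ problem $K$ is a singleton, and in the \oneone\ problem both sets are. The \emph{backward reachability set} of $K$ is $\{c: c\leadsto K\}$. For weak automata, a regular source costs only one state.

\begin{lem}\label{lem:source}
Given a weak MPDA $\A$ and a regular set $L$, one can construct in polynomial time a weak MPDA $\A'$, with the same number of stacks and one more state, and a configuration $s$ of size one, such that $L\leadsto t$ in $\A$ iff $s\leadsto t$ in $\A'$, for every configuration $t$ of $\A$.
\end{lem}

\begin{proof}
Add a new greatest state, in which only a new generator symbol on top of stack $1$ can be rewritten. The generator chooses a product $\{q\}\times L_1\times\dots\times L_k$ of $L$. For $i=1,\dots,k$ it follows an accepting path of the automaton for $L_i$ backwards, remembering the current automaton state in its own name, and pushes the letters of the path on stack $i$ (below itself if $i=1$). Then it disappears and changes the state to $q$.
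\end{proof}

\smallsection{Hyper-Ackermannian complexity.}
Let $F_\alpha$ denote the fast-growing functions. The class $\HAck$ consists of the problems decidable in time $F_{\omega^\omega}(f(n))$ for some multiply-recursive $f$, and hardness refers to multiply-recursive reductions~\cite{S16}. We use two known facts.

Write $u\sqsubseteq v$ if $u$ is a subword (subsequence) of $v$. A sequence of words $w_0,w_1,\dots$ is \emph{bad} if there are no $i<j$ with $w_i\sqsubseteq w_j$. The first fact combines the length function theorem for Higman's lemma~\cite[Section~5]{SS11} with the robustness properties of fast-growing classes~\cite[Sections~4 and~5.1]{S16}.

\begin{fact}\label{fact:length}
There is a function $B$ with the following properties.
\begin{enumerate}
\item A bad sequence $w_0,w_1,\dots$ over at most $n$ letters, in which $|w_i|\le n(i+1)$ for all $i$, has at most $B(n)$ elements.
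\item If $e$ is elementary, then every problem decidable in time elementary in $B(e(n))$ belongs to $\HAck$.
\end{enumerate}
\end{fact}

A \emph{channel machine} is a finite automaton with an initial state $p_0$, a final state $p_f$, and one FIFO channel. Its transitions are writes $(p,!a,p')$ and reads $(p,?a,p')$. A run is \emph{successful} if it leads from $p_0$ to $p_f$, with the channel empty at both ends. In a \emph{lossy} run, letters may disappear from the channel at any time.

\begin{fact}[\cite{CS08}; see also {\cite[Section~6]{S16}} and~\cite{KS13}]\label{fact:lcs}
It is $\HAck$-hard to decide whether a given channel machine has a successful lossy run.
\end{fact}

\section{Summary of results}\label{sec:summary}

Table~\ref{tab} combines our results with those of~\cite{CHL13}. With one stack, all the problems are in P~\cite{BEM97}.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
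\begin{tabular}{|c|c||c|c|c|}
\hline
stacks & control & strongly normed & normed & unnormed\\
\hline\hline
 & stateless & \multicolumn{3}{c|}{in P (Thm.~\ref{thm:two})}\\
\cline{2-5}
$k=2$ & weak & \multicolumn{3}{c|}{NP-complete (Thm.~\ref{thm:two})}\\
\cline{2-5}
 & arbitrary & $\HAck$-complete (Thm.~\ref{thm:strong}) & \multicolumn{2}{c|}{undecidable}\\
\hline\hline
 & stateless & \multicolumn{2}{c|}{NP-complete (\cite{CHL13}, Prop.~\ref{prop:three})} & $\ast$ NP-complete (same sources)\\
\cline{2-5}
$k\ge3$ & weak & NP-complete (\cite{CHL13}, Prop.~\ref{prop:three}) & \multicolumn{2}{c|}{$\ast$ $\HAck$-complete (Thm.~\ref{thm:weak})}\\
\cline{2-5}
 & arbitrary & $\HAck$-complete (Thm.~\ref{thm:strong}) & \multicolumn{2}{c|}{undecidable}\\
\hline
\end{tabular}
\medskip
\caption{Reachability for each fixed number $k$ of stacks. Entries marked $\ast$ concern singleton targets; for regular targets these cases are undecidable~\cite{CHL13}. The other entries hold for both kinds of target.}
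\label{tab}
\end{table}

\subsection{Two stacks}
Here the NP bound needs no assumption on normedness or on the target.

\begin{thm}\label{thm:two}
\thmtwo
\end{thm}

Thus the undecidability theorem of~\cite{CHL13} does need three stacks, and the stateless two-stack problem is in P. Under the Exponential Time Hypothesis, the factor $2^{O(|Q|)}$ cannot be replaced by $2^{o(|Q|)}$ (Remark~\ref{rem:eth}).

\subsection{Three or more stacks}
A third stack makes the stateless problem hard.

\begin{prop}\label{prop:three}
\propthree
\end{prop}

A second state then has a much larger effect.

\begin{thm}\label{thm:weak}
\thmweak
\end{thm}

The upper bound holds also when the number of stacks is part of the input. The parameters \emph{three stacks and two states} are optimal: the problem is in NP for two stacks by Theorem~\ref{thm:two}, and for one state by~\cite{CHL13}, while NP is strictly contained in $\HAck$.

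\subsection{Arbitrary control}
In the strongly normed case, \cite{CHL13} proves decidability of reachability, and proves non-effectively that backward reachability sets are regular. We sharpen both statements.

\begin{thm}\label{thm:strong}
\thmstrong
\end{thm}

\section{NP-completeness}\label{sec:np}

\restate{Theorem~\ref{thm:two}}{\thmtwo}

We begin with the upper bounds. By Lemma~\ref{lem:source}, we may assume that the source is a single configuration, containing one symbol $Z$.

\smallsection{Two stacks as a word.}
Represent stack contents $\beta_1,\beta_2$ by the word $\beta_1^R\beta_2$, where $R$ denotes reversal. Such words form the set $W=S_1^*S_2^*$. A rule $q,X\to q',\alpha_1,\alpha_2$ becomes the production $X\to\gamma$ with $\gamma=\alpha_1^R\alpha_2$. A transition becomes a \emph{step}
\[
uXv\ \Rightarrow\ u\gamma v,\qquad\text{allowed iff } u\in S_1^* \text{ and } v\in S_2^*.
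\]

Fix a chain of states $q_1>\dots>q_m$ that starts in the source state, and put $h=2m-1$. We divide runs into $h$ \emph{phases}. Phase $2i-1$ uses the productions of rules from $q_i$ to $q_i$, and phase $2i$ those of rules from $q_i$ to $q_{i+1}$. A \emph{scheduled run} from $w\in W$ is a sequence of steps divided into consecutive, possibly empty, phases $1,\dots,h$, with at most one step in each even phase. The runs of the automaton that start in the source and visit exactly $q_1,\dots,q_m$ are the scheduled runs from $Z$ whose even phases are all nonempty. Let $\B$ be a nondeterministic automaton, of polynomial size and without $\eps$-transitions, for the words that represent target configurations with state $q_m$.

\smallsection{Profiles.}
The \emph{words of a phase} are the word with which it begins and the words produced by its steps. The \emph{profile} of a scheduled run consists of the following bits, for $i\in\{1,2\}$ and $1\le j\le h$:
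\begin{itemize}
\item $e^i_0$: the initial word is in $S_i^*$;
\item $e^i_j$: the last word of phase $j$ is in $S_i^*$;
\item $v^i_j$: some word of phase $j$ is in $S_i^*$;
\item $a_j$: phase $j$ contains a step.
\end{itemize}
The \emph{product} $P'P''$ of two profiles takes the conjunction of the bits $e$ and $v$, and the disjunction of the bits $a$. The ordered pair $P',P''$ is \emph{compatible} if
\begin{enumerate}
\item[(C1)] $e^1_j(P')$ or $e^2_j(P'')$ holds, for $0\le j\le h$;
\item[(C2)] $a_j(P')$ implies $v^2_j(P'')$, and $a_j(P'')$ implies $v^1_j(P')$, for $1\le j\le h$;
\item[(C3)] $a_j(P')$ and $a_j(P'')$ do not both hold, for even $j$.
\end{enumerate}
A scheduled run from $w'w''$ has two \emph{projections}, obtained by keeping only the descendants of $w'$, or only those of $w''$. Each retained step stays in its phase.

\begin{lem}\label{lem:merge}
\begin{enumerate}
\item The projections $\rho',\rho''$ of a scheduled run $\rho$ from $w'w''$ are scheduled runs. Their profiles are compatible, and their product is the profile of $\rho$.
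\item Any scheduled runs $\rho'$ from $w'$ and $\rho''$ from $w''$ with compatible profiles are the projections of a scheduled run from $w'w''$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z',z''\in W$, we have $z'z''\in W$ iff $z'\in S_1^*$ or $z''\in S_2^*$. A step inside $z'$ is allowed in $z'z''$ iff it is allowed in $z'$ and $z''\in S_2^*$. A step inside $z''$ is allowed in $z'z''$ iff it is allowed in $z''$ and $z'\in S_1^*$.

(1) These observations show that $\rho'$ and $\rho''$ are scheduled runs satisfying (C1)--(C3). The bits $e$ and $a$ of $\rho$ are those of the product, and if $v^i_j$ holds for $\rho$ then it holds for both projections. Conversely, let $v^1_j$ hold for both projections. If $\rho''$ has no step in phase $j$, then its word is in $S_1^*$ throughout that phase, so the word of $\rho$ is in $S_1^*$ whenever that of $\rho'$ is. Otherwise $\rho''$ has a word in $S_1^*$ immediately before or after one of its steps in phase $j$. During that step the word of $\rho'$ is in $S_1^*$. In both cases $v^1_j$ holds for $\rho$. The bit $v^2_j$ is symmetric.

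(2) We interleave the runs phase by phase. Suppose that in phase $j$ they lead from $y'$ to $z'$ and from $y''$ to $z''$. By (C1) for $j-1$ and $j$, one of four cases applies.
\begin{itemize}
\item If $y'\in S_1^*$ and $z''\in S_2^*$, perform the steps of $\rho''$ and then those of $\rho'$.
\item If $y''\in S_2^*$ and $z'\in S_1^*$, use the opposite order.
\item If $y',z'\in S_1^*$, perform the steps of $\rho''$. If $\rho'$ has any steps, insert all of them at a point where the word of $\rho''$ is in $S_2^*$. Such a point exists by (C2).
\item The case $y'',z''\in S_2^*$ is symmetric.
\end{itemize}
All steps are allowed, and by (C3) an even phase receives at most one.
\end{proof}

We need one more operation. Let $X\to\gamma$ be a production of phase $b$, and let $\rho$ be a scheduled run from $\gamma$ with profile $P$. Say that $P$ \emph{admits} $b$ if all phases before $b$ are empty, and so is phase $b$ when $b$ is even. We can then prefix $\rho$ with the step $X\Rightarrow\gamma$ in phase $b$. The resulting profile $P^{X,b}$ depends only on $P$, $X$ and $b$. Indeed, the bits with index below $b$ become those of the empty run from $X$, the bit $a_b$ is set, the bit $v^i_b$ is set for the $i$ with $X\in S_i$, and nothing else changes. Every nonempty scheduled run from a single symbol arises in this way.

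\smallsection{Saturation.}
An \emph{item} is a tuple $(w,P,r,r')$. Here $w$ is a symbol or a possibly empty suffix of the right-hand side of a production, $P$ is a profile, and $r,r'$ are states of $\B$. The item is \emph{true} if some scheduled run from $w$ has profile $P$ and ends in a word that labels a path from $r$ to $r'$. We derive items by three rules.
\begin{enumerate}
\item[(R1)] If $|w|\le1$ and $w$ labels a path from $r$ to $r'$, derive $(w,P,r,r')$, where $P$ is the profile of the empty run from $w$.
\item[(R2)] From $(X,P',r,r')$ and $(w,P'',r',r'')$, where $w\ne\eps$ and $P',P''$ are compatible, derive $(Xw,P'P'',r,r'')$, provided that this is an item.
\item[(R3)] From $(\gamma,P,r,r')$, where $X\to\gamma$ is a production of phase $b$ and $P$ admits $b$, derive $(X,P^{X,b},r,r')$.
\end{enumerate}
By Lemma~\ref{lem:merge} and the prefixing operation, every derived item is true. Conversely, every true item is derivable, by induction on the number of steps of a witnessing run and then on $|w|$. If $|w|\ge2$, we take the projections to the first symbol and to the rest, and use (R2). If $|w|=1$ and the run is nonempty, we remove its first step and use (R3). Otherwise we use (R1).

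Hence the target is reachable along the chosen chain iff an item $(Z,P,r,r')$ is derivable with $r$ initial, $r'$ accepting, and $a_j(P)$ true for all even $j$. Given a set $T$ of profiles, the items derivable using only profiles from $T$ can be computed in time polynomial in $|T|$ and $n$. There are $2^{O(|Q|)}$ profiles and $2^{O(|Q|)}$ chains, which proves the deterministic time bound.

\smallsection{Few profiles suffice.}
Membership in NP follows from the next lemma. The algorithm guesses the chain and a set $T$ of $O(h^4)$ profiles, and then saturates.

\begin{lem}\label{lem:few}
Every true item $(Z,P,r,r')$ has a derivation that uses $O(h^4)$ different profiles.
\end{lem}

\begin{proof}
Fix a witnessing run $\rho$. By \emph{moment} $t$ we mean the time after its first $t$ steps. Given a moment $t$ and a nonempty factor $f$ of the word at that moment, consider the later steps that rewrite descendants of $f$. They form a scheduled run from $f$, which we call a \emph{piece} of $\rho$. The induction above visits only pieces and the empty run from $\eps$. So it suffices to count the profiles of pieces.

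Assign the interval $[0,1)$ to $Z$. Whenever a symbol is rewritten to $\gamma\neq\eps$, divide its interval into $|\gamma|$ half-open intervals and assign them to its children from left to right. The \emph{coordinate} of an occurrence is the left end of its interval. Coordinates increase along every word of $\rho$. Let $\lambda_\tau$ be the least coordinate of an $S_2$-symbol at moment $\tau$, and $\mu_\tau$ the greatest coordinate of an $S_1$-symbol. Let $l_j$ and $r_j$ be the least and the greatest coordinate of a symbol rewritten in phase $j$. We use the conventions $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. All these numbers depend only on $\rho$.

Consider the piece given by $t$ and $f$. Let $b$ be the phase of step $t$, with $b=0$ if $t=0$. Let $d$ be the phase in which the last descendant of $f$ disappears, with $d=h+1$ if this never happens. Before phase $b$ the piece stays at $f$, and after phase $d$ it stays at $\eps$. Thus all bits with index $j\le b$ or $j\ge d$ are determined by $b$, $d$ and the at most twelve bits with index $0$, $b$ or $d$.

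Now let $b<j<d$, and let $[x,y)$ be the smallest half-open interval containing the intervals of the symbols of $f$. At every moment $\tau$ of phase $j$, the descendants of $f$ are exactly the symbols with coordinates in $[x,y)$, and they form a nonempty word $f_\tau$. Since the whole word belongs to $S_1^*S_2^*$, we have
\[
f_\tau\in S_1^*\iff y\le\lambda_\tau,
\qquad\qquad
f_\tau\in S_2^*\iff \mu_\tau<x.
\]
So $e^1_j$ and $v^1_j$ are determined by comparing $y$ with the last and the largest value of $\lambda_\tau$ in phase $j$. Likewise $e^2_j$ and $v^2_j$ are determined by comparing $x$ with the last and the smallest value of $\mu_\tau$. Finally,
\[
a_j\iff l_j<y\ \text{ and }\ x\le r_j .
\]
The implication from left to right is clear. Suppose that the right-hand side holds but no descendant of $f$ is rewritten in phase $j$. Then $l_j<x$ and $r_j\ge y$, so the phase contains a step to the left of $f_\tau$ and a step to its right. The first requires $f_\tau\in S_2^*$ and the second $f_\tau\in S_1^*$. This is impossible, as $f_\tau$ is nonempty and does not change.

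The bits with $b<j<d$ are therefore determined by the position of $x$ among at most $3h$ fixed numbers, and that of $y$ among at most $3h$ fixed numbers. This gives $O(h^2)$ possibilities for each of the $O(h^2)$ pairs $b,d$.
\end{proof}

\smallsection{Hardness.}
Take a CNF formula with variables $x_1,\dots,x_\ell$ and clauses $C_1,\dots,C_m$, where $m\ge1$. The \emph{tokens} are $C_1,\dots,C_m$ and $\top$, and each has a copy in each of the two stack alphabets. The states form layers: an initial state, then a layer $\{(i,0),(i,1)\}$ for each $i=1,\dots,\ell$, and then a final state. The rules are as follows.
\begin{itemize}
\item In every state, a top token may move to the other stack or disappear.
\item A top token may be popped and pushed back while the control passes to any state of the next layer.
\item In state $(i,b)$, the token $C_j$ may be replaced by $\top$ if setting $x_i=b$ satisfies the clause $C_j$.
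\end{itemize}
This automaton is weak and strongly normed. The source has the initial state and $C_1\cdots C_m$ on stack $1$. The target has the final state and $\top^m$ on stack $1$. Stack $2$ is empty in both.

No rule increases the size, so no token disappears in a run from source to target. The states of such a run therefore define an assignment that satisfies every clause. Conversely, given a satisfying assignment, visit the corresponding states. In each of them move all tokens to stack $2$ and back, replacing the satisfied clauses on the way. This completes the proof of Theorem~\ref{thm:two}. \qed

\begin{rem}\label{rem:eth}
The reduction uses $2\ell+2$ states. An algorithm with running time $2^{o(|Q|)}n^{O(1)}$ would thus solve 3-SAT in time $2^{o(\ell)}$, contradicting the Exponential Time Hypothesis.
\end{rem}

\restate{Proposition~\ref{prop:three}}{\propthree}

\begin{proof}
For a formula as above, use clause tokens $C_j$ that may move freely between the three stacks, and symbols $V_1,\dots,V_\ell$ of stack $1$. For $b\in\{0,1\}$, the symbol $V_i$ may be replaced by the list of clauses satisfied by $x_i=b$. Every symbol may also disappear. The source has $V_1\cdots V_\ell$ on stack $1$, the target has $C_1\cdots C_m$ on stack $1$, and the other stacks are empty.

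A run from source to target yields a partial assignment that satisfies all clauses. Conversely, expand the $V_i$ according to a satisfying assignment, moving all clause tokens to stack $2$. For $j=m,\dots,1$, shift tokens between stacks $2$ and $3$ until a copy of $C_j$ is on top, and move it to stack $1$. Then erase the remaining tokens.
\end{proof}

\section{Hyper-Ackermannian upper bounds}\label{sec:upper}

\subsection{Weak automata}
We prove the upper bound of Theorem~\ref{thm:weak}. The argument is a quantitative form of the decidability proof in~\cite{CHL13}.

\begin{lem}\label{lem:upweak}
For weak MPDAs, \regone\ reachability is in $\HAck$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:source} we may assume a single source $s$. Let $s=c_0\to\dots\to c_N=t$ be a shortest run to the target. An occurrence in $c_i$ is \emph{relevant} if one of its descendants occurs in $t$ or is popped by a transition that changes the state. Different occurrences in $c_i$ have disjoint sets of descendants, and the state changes fewer than $|Q|$ times. Hence $c_i$ has at most $|t|+|Q|$ relevant occurrences.

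Encode $c_i$ as a word $w_i$. Its first letter records the state and the number of relevant occurrences. The stack contents follow, with the relevant occurrences replaced by marked copies.

Suppose $w_i\sqsubseteq w_j$ for some $i<j$. The first letters agree, so $c_i$ is obtained from $c_j$ by deleting some irrelevant occurrences. Delete all their descendants from $c_j,\dots,c_N$. A transition that pops a deleted occurrence keeps the state and pushes only deleted occurrences, so it can be omitted. Every other transition remains valid, and $c_N$ is unaffected. We obtain a run from $c_i$ to $t$ of length at most $N-j$, contradicting minimality.

So $w_0,\dots,w_N$ is bad. The size of its alphabet, the length of $w_0$, and the growth in one step are polynomial in the input size $n$. By Fact~\ref{fact:length}, $N\le B(e(n))$ for a polynomial $e$, and a search through all runs of at most this length places the problem in $\HAck$.
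\end{proof}

\subsection{Strongly normed automata}
Next we prove the positive part of Theorem~\ref{thm:strong}. We annotate the stacks with states of finite automata, as in the refined subword orders of~\cite{Z18}, and then use the backward analysis of lossy systems~\cite{AJ96}.

\begin{lem}\label{lem:upstrong}
For a strongly normed MPDA $\A$ and a regular set $K$, a presentation of the regular set $\{c:c\leadsto K\}$ is computable. Moreover, \regreg\ reachability is in $\HAck$ for such automata.
\end{lem}

\begin{proof}
Construct deterministic automata $\mathcal D_1,\dots,\mathcal D_k$ of exponential size, which read the stacks from the bottom up, such that membership of $\conf{q,\beta_1,\dots,\beta_k}$ in $K$ depends only on $q$ and on the states $m_1,\dots,m_k$ that they reach. The \emph{code} $\hat c$ of such a configuration $c$ has control state $(q,m_1,\dots,m_k)$. In its $i$th stack every symbol $X$ is replaced by $(X,m)$, where $m$ is the state of $\mathcal D_i$ after reading the part strictly below $X$.

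Define an MPDA $\hat\A$ that maintains these annotations. To apply a rule $q,X\to q',\alpha_1,\dots,\alpha_k$ with $X\in S_i$, it pops a symbol $(X,m)$ and sets $m_i:=m$, whatever the previous value of $m_i$. Then, for each $l$, it pushes $\alpha_l$ annotated starting from $m_l$, and updates $m_l$. Finally it replaces $q$ by $q'$. Thus $c\to c'$ implies $\hat c\to\hat c'$. Call a state of $\hat\A$ \emph{final} if it indicates membership in $K$.

For configurations of $\hat\A$, write $b\sqsubseteq b'$ if the states agree and each stack of $b$ is a subword of the corresponding stack of $b'$. Let $U_j$ be the set of configurations from which a final state is reachable by at most $j$ transitions, interleaved with arbitrary deletions of stack symbols. These sets are upward closed. Put $U=\bigcup_jU_j$.

We claim that $c\leadsto K$ iff $\hat c\in U$. The implication from left to right is immediate. For the converse, follow a run with deletions from $\hat c$ to a final state. We maintain that its current configuration $b$ satisfies $b\sqsubseteq\hat d$ for some $d$ with $c\leadsto d$. Deletions preserve this property. Suppose that a transition pops $(X,m)$ from stack $i$ of $b$. In $d$, cancel the symbols above the matching occurrence of $X$, and apply the same rule. Cancelling affects only stack $i$ and the component $m_i$ of the code, and $m_i$ is then overwritten by $m$. So both sides reach the same state of $\hat\A$ and push the same annotated words, which restores the property. At the end the state of $\hat d$ is final, so $d\in K$.

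It remains to compute $U$. Every element of $U_j$ lies above an element of $U_j$ of size at most $j$: keep only those of its occurrences that the run pops. Hence $U_j$ is the upward closure of a finite set that can be found by exhaustive search, in time elementary in $j$ and $n$. The set $U_{j+1}$ is the union of $U_0$ and the upward closure of the predecessors of $U_j$. Therefore $U_{j+1}=U_j$ implies $U=U_j$.

If $U_0\subsetneq\dots\subsetneq U_N$, choose $b_j\in U_j\setminus U_{j-1}$ of size at most $j$, for $1\le j\le N$. Written as words (the state followed by the stacks), these configurations form a bad sequence over an alphabet of exponential size. By Fact~\ref{fact:length}, the sets $U_j$ stabilise after at most $B(e(n))$ rounds, with $e$ elementary.

We thus obtain a finite set whose upward closure is $U$. For each $b$ in it, the condition $b\sqsubseteq\hat c$ is a condition on the state of $c$ together with a regular condition on each stack, checked by running $\mathcal D_i$. This gives a presentation of $\{c:c\leadsto K\}$. To decide $L\leadsto K$, test whether this set meets $L$. The total time is elementary in $B(e(n))$.
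\end{proof}

\section{Hyper-Ackermannian lower bounds}\label{sec:lower}

\restate{Theorem~\ref{thm:weak}}{\thmweak}

By Lemma~\ref{lem:upweak}, only hardness remains. We first change the error model of the channel and equip stateless automata with emptiness tests. Then we give the simulation.

\smallsection{Gainy channels.}
In a \emph{gainy} run of a channel machine nothing is lost. A transition $(p,?c,p')$ either removes the first letter of the channel, which must then be $c$, or leaves the channel unchanged.

\begin{lem}\label{lem:gainy}
It is $\HAck$-hard to decide whether a channel machine has a successful gainy run.
\end{lem}

\begin{proof}
Consider a path from $p_0$ to $p_f$. A \emph{matching} is an order-preserving partial bijection between its writes and its reads, in which matched transitions carry the same letter and the write comes first. The path underlies a successful lossy run iff some matching covers all its reads; the unmatched letters can be lost as soon as they are written. It underlies a successful gainy run iff some matching covers all its writes. Reversing all transitions, exchanging $!$ with $?$, and exchanging $p_0$ with $p_f$ turns one condition into the other. Now apply Fact~\ref{fact:lcs}.
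\end{proof}

\smallsection{Emptiness tests.}
A \emph{guarded system} is a stateless three-stack MPDA whose rules $X\to_G\alpha_1,\alpha_2,\alpha_3$ carry a guard $G\subseteq\{1,2,3\}$. Such a rule may be applied only if, after $X$ has been popped, all stacks in $G$ are empty.

\begin{lem}\label{lem:guard}
The question whether a guarded system can reach the empty configuration from a given one reduces in polynomial time to \oneone\ reachability for weak MPDAs with three stacks and two states. It also reduces to the same problem for normed weak MPDAs with three stacks and three states.
\end{lem}

\begin{proof}
Use states $q_1>q_2$, and add a new symbol $\#_i$ to each alphabet $S_i$. Call the old symbols \emph{ordinary}. A guarded rule $X\to_G\alpha_1,\alpha_2,\alpha_3$ becomes
\[
q_1,\,X\ \to\ q_1,\,\alpha_1',\alpha_2',\alpha_3',
\qquad\text{where }\alpha_i'=\alpha_i\#_i\text{ if }i\in G,\text{ and }\alpha_i'=\alpha_i\text{ otherwise.}
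\]
Add the rules $q_1,\#_1\to q_2,\eps,\eps,\eps$ and $q_2,\#_i\to q_2,\eps,\eps,\eps$ for $i=1,2,3$. For given stack contents $\beta_1,\beta_2,\beta_3$, the source is $\conf{q_1,\beta_1\#_1,\beta_2,\beta_3}$ and the target is $\conf{q_2,\eps,\eps,\eps}$.

A guarded run to the empty configuration lifts to a run in state $q_1$, in which each stack consists of ordinary symbols on top of a word in $\#_i^*$. At its end the automaton changes state and erases the new symbols.

Conversely, take a run from source to target. Ordinary symbols are popped only before the change of state, and the symbols $\#_i$ only at or after it. So an ordinary symbol never lies below a symbol $\#_i$, and none is left when the state changes. Erasing the symbols $\#_i$ from the first part of the run therefore gives a run to the empty configuration that respects all guards.

For normedness, add as in~\cite{CHL13} a least state $q_3$, with rules $q,X\to q_3,\eps,\eps,\eps$ for all states $q$ and symbols $X$. A run to the target cannot use them.
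\end{proof}

\smallsection{The simulation.}
Let $\M$ be a channel machine with alphabet $\{1,\dots,m-1\}$, where $m\ge2$. We construct a guarded system in which the channel is stored on stacks $1$ and $2$, and the state of $\M$ is held by a single \emph{controller} symbol. To each letter $a$ we assign the \emph{itinerary}
\[
\pi_a=(32)^a\,(12)^{m-a}\ \in\{1,2,3\}^{2m},
\]
and we write $\pi_a[i]$ for its $i$th entry. To simulate a read of $c$, the controller travels through the stacks along $\pi_c$. A stored letter $a$ can disappear only by passing $2m$ tests, which will force the controller to travel along $\pi_a$.

There are three kinds of symbols.
\begin{itemize}
\item \emph{Idle symbols} $a^1\in S_1$ and $a^2\in S_2$, for each letter $a$.
\item \emph{Busy symbols} $D_{a,i}$, for each letter $a$ and $1\le i<2m$. The symbol $D_{a,i}$ belongs to $S_1$ if $i<2a$, and to $S_3$ otherwise. We also write $D_{a,0}=a^1$ and $D_{a,2m}=\eps$.
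\item \emph{Controller symbols.} For each state $p$ there is a symbol $[p]\in S_3$. For each read $\tau=(p,?c,p')$ there are symbols $[\tau,i]\in S_{\pi_c[i]}$ for $2\le i\le2m$, and $[\tau,2m+1]\in S_3$. We also write $[\tau,1]=[p]$.
\end{itemize}
Each symbol determines its stack, so in a rule we simply list the symbols pushed. The rules are:
\begin{align*}
&\text{(shift)} && a^1\to_{\emptyset}a^2,\qquad a^2\to_{\emptyset}a^1,\\
&\text{(test $i$)} && D_{a,i-1}\to_{G(a,i)}D_{a,i} &&\text{for }1\le i\le2m,\\
&\text{(move)} && [\tau,i]\to_{\{2\}}[\tau,i+1] &&\text{for }1\le i\le 2m,\\
&\text{(read)} && [\tau,2m+1]\to_{\{1,3\}}[p'] &&\text{for }\tau=(p,?c,p'),\\
&\text{(write)} && [p]\to_{\{1,3\}}[p']\ a^1 &&\text{for each write }(p,!a,p'),\\
&\text{(halt)} && [p_f]\to_{\{1,2,3\}}\eps,
\end{align*}
where
\[
G(a,i)=\begin{cases}
\{2\}&\text{if $i$ is odd,}\\
\{3\}&\text{if $i$ is even and $i\le2a$,}\\
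\{1\}&\text{if $i$ is even and $i>2a$.}
\end{cases}
\]
The initial configuration contains only $[p_0]$. Until (halt) is applied there is exactly one controller symbol. We call the sequence of tests $1,\dots,2m$, performed by an idle symbol and its successive replacements, a \emph{deletion}.

\begin{exa}
For $m=4$ and $a=2$, a deletion proceeds as follows.
\[
\begin{array}{l|cccccccc}
\text{test} &1&2&3&4&5&6&7&8\\ \hline
\text{stack of the symbol performing it} &1&1&1&1&3&3&3&3\\
\text{stack required to be empty} &2&3&2&3&2&1&2&1\\
\text{stack of the controller} &3&2&3&2&1&2&1&2
\end{array}
\]
Claim~\ref{clm:position} shows that the last row is forced.
\end{exa}

The \emph{channel} of a configuration is the sequence of letters of its idle symbols, read along stack $2$ from bottom to top and then along stack $1$ from top to bottom. Only two kinds of rule change it. Test $1$ removes its first letter, since it pops the top of stack $1$ while stack $2$ is empty. The rule (write) appends a letter, since it pushes on the empty stack $1$.

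\begin{lem}\label{lem:complete}
If $\M$ has a successful gainy run, then the guarded system can reach the empty configuration.
\end{lem}

\begin{proof}
Represent a configuration of $\M$ with state $p$ by having $[p]$ alone on stack $3$, the channel on stack $1$, and stack $2$ empty. To simulate a write, shift all idle symbols to stack $2$, apply (write), and shift them back.

To simulate a read $\tau=(p,?c,p')$ that leaves the channel unchanged, apply the $2m$ moves of $\tau$. Their guards hold, because stack $2$ contains at most the controller. Then shift all idle symbols to stack $2$, apply (read), and shift them back.

If the read removes the first letter $c$, proceed in the same way, but let this letter perform test $i$ while the controller is $[\tau,i]$. For $i\le2c$ the letter is on top of stack $1$ and the controller alternates between stacks $3$ and $2$, so the tested stack is empty. For $i>2c$ the letter is alone on stack $3$. If $i$ is odd, the controller is on stack $1$ and stack $2$ is empty. If $i$ is even, the controller is on stack $2$; shift all idle symbols on top of it, perform the test, and shift them back.

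At the end only $[p_f]$ is left, and (halt) applies.
\end{proof}

For the converse we use two invariants of reachable configurations.
\begin{enumerate}
\item[(I1)] Stack $3$ contains at most one symbol other than the controller, and such a symbol is at the bottom.
\item[(I2)] If the controller is on stack $1$, then it is on top of that stack and stack $2$ is empty.
\end{enumerate}
For (I1), such a symbol enters stack $3$ only by test $2a$, whose guard is $\{3\}$. Afterwards it is only replaced in place or erased. For (I2), the controller enters stack $1$ by (move), whose guard is $\{2\}$. While it stays there, the only other symbol that can be popped is a busy symbol on stack $3$, and its rules push nothing on stacks $1$ and $2$.

\begin{clm}\label{clm:position}
When test $i$ of a deletion of $a$ is performed, the controller is on stack $\pi_a[i]$.
\end{clm}

\begin{proof}
If $i\le2a$, the symbol performing the test is on top of stack $1$. By (I2), the controller is not on stack $1$. So the guard $\{2\}$, for odd $i$, places it on stack $3$, and the guard $\{3\}$, for even $i$, places it on stack $2$.

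If $i>2a$, the symbol performing the test is on top of stack $3$, and by (I1) also at its bottom. So the controller is not on stack $3$. The guard $\{2\}$, for odd $i$, places it on stack $1$, and the guard $\{1\}$, for even $i$, places it on stack $2$.
\end{proof}

\begin{lem}\label{lem:sound}
If the guarded system can reach the empty configuration, then $\M$ has a successful gainy run.
\end{lem}

\begin{proof}
A run to the empty configuration ends with (halt). Cut it into \emph{rounds} after each application of (read), (write) or (halt). The guards of these rules contain $1$ and $3$, and busy symbols occur only on these two stacks. Hence there is no busy symbol at a cut, and every deletion is completed in the round in which it starts.

In a round that ends with (write) or (halt), the controller stays on stack $3$. Since $\pi_a[2]=2$ for every $a$, Claim~\ref{clm:position} shows that such a round contains no deletion.

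Consider a round that ends with (read) for $\tau=(p,?c,p')$. It consists of $2m+1$ \emph{stays}, the $i$th being the period in which the controller is $[\tau,i]$. The stacks of these stays spell the word $\pi_c3$. Suppose that the round contains a deletion of $a$. Consecutive entries of $\pi_a$ differ, so by Claim~\ref{clm:position} its tests occur in distinct stays, which embed $\pi_a$ as a subword of $\pi_c3$. The last entry of $\pi_a$ is $2$, so the last stay is not used. Since $|\pi_a|=|\pi_c|$, we conclude that $a=c$ and that test $i$ occurs in stay $i$, for every $i$.

The round cannot contain two deletions. At the beginning of stay $2m-1$, both would have performed test $2c\le 2m-2$ and neither would have performed test $2m$. Two busy symbols would then be on stack $3$, contrary to (I1).

Thus a round for $(p,?c,p')$ either leaves the channel unchanged or removes its first letter, which is $c$. A round for $(p,!a,p')$ appends $a$. The last round does not change the channel, and requires the state to be $p_f$ and the channel to be empty. The rounds therefore describe a successful gainy run.
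\end{proof}

The guarded system is constructed in polynomial time. Lemmas~\ref{lem:gainy}, \ref{lem:guard}, \ref{lem:complete} and~\ref{lem:sound} now give Theorem~\ref{thm:weak}. \qed

\restate{Theorem~\ref{thm:strong}}{\thmstrong}

\begin{proof}
By Lemma~\ref{lem:upstrong}, only hardness remains. We apply the usual implementation of a queue by two stacks to a channel machine $\M$. The alphabet $S_i$ consists of copies $a^i$ of the letters and a marker $\bot_i$. Each state $p$ of $\M$ gives two states $p$ and $\bar p$. The rules are
\begin{align*}
p,\,X&\to p',\,a^1X,\,\eps &&\text{for each write }(p,!a,p')\text{ and each }X\in S_1,\\
p,\,a^2&\to p',\,\eps,\,\eps &&\text{for each read }(p,?a,p'),
\end{align*}
the transfer rules
\[
p,\,\bot_2\to\bar p,\,\eps,\,\bot_2,\qquad
\bar p,\,a^1\to\bar p,\,\eps,\,a^2,\qquad
\bar p,\,\bot_1\to p,\,\bot_1,\,\eps,
\]
and an erasing rule $q,X\to q,\eps,\eps$ for every state $q$ and symbol $X$. The automaton is strongly normed. The source is $\conf{p_0,\bot_1,\bot_2}$ and the target is $\conf{p_f,\bot_1,\bot_2}$.

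An erased marker never returns, so a run from source to target erases no marker. In a state $p$, read the channel along stack $2$ from the top and then along stack $1$ from the bottom. In a state $\bar p$, take these two parts in the opposite order. The transfer rules preserve the channel, the first two rules perform writes and reads, and erasing a letter is a loss. So a run from source to target yields a successful lossy run of $\M$.

Conversely, in a successful lossy run we may assume that each lost letter is lost immediately after being written. The automaton simulates such a run, performing a transfer whenever a read finds $\bot_2$ on top of stack $2$. Fact~\ref{fact:lcs} completes the proof.
\end{proof}

\section{Conclusions}\label{sec:conc}

The classification begun in~\cite{CHL13} is now available for every number of stacks, and its five open questions are answered. For weak automata, strong normedness is unnecessary with two stacks. With three or more, dropping it raises the complexity from NP to $\HAck$ for singleton targets. Two finer questions are not settled here.
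\begin{itemize}
\item Our lower bound for \emph{normed} weak automata uses three states. We do not know the complexity of \oneone\ reachability for normed weak automata with exactly two states and at least three stacks.
\item The stack alphabets in our lower bounds grow with the input. We have not determined the exact level of the fast-growing hierarchy that corresponds to a fixed alphabet size.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AJ96} P.~A. Abdulla and B.~Jonsson. Verifying programs with unreliable channels. \emph{Inf. Comput.}, 127(2):91--101, 1996.

\bibitem{BEM97} A.~Bouajjani, J.~Esparza, and O.~Maler. Reachability analysis of pushdown automata: application to model-checking. In \emph{CONCUR}, 1997.

\bibitem{CFI96} G.~C\'ec\'e, A.~Finkel, and S.~Purushothaman Iyer. Unreliable channels are easier to verify than perfect channels. \emph{Inf. Comput.}, 124(1):20--31, 1996.

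\bibitem{CS08} P.~Chambart and Ph.~Schnoebelen. The ordinal recursive complexity of lossy channel systems. In \emph{LICS}, 2008.

\bibitem{CHL13} W.~Czerwi\'nski, P.~Hofman, and S.~Lasota. Reachability problem for weak multi-pushdown automata. \emph{Log. Methods Comput. Sci.}, 9(3:13), 2013. arXiv:1308.3996.

\bibitem{CL12} W.~Czerwi\'nski and S.~Lasota. Partially-commutative context-free languages. In \emph{EXPRESS/SOS}, 2012. arXiv:1208.2747.

\bibitem{E97} J.~Esparza. Petri nets, commutative context-free grammars, and basic parallel processes. \emph{Fundam. Inform.}, 31(1):13--25, 1997.

\bibitem{KS13} P.~Karandikar and S.~Schmitz. The parametric ordinal-recursive complexity of Post embedding problems. In \emph{FoSSaCS}, 2013. arXiv:1211.5259.

\bibitem{KK25} C.~K\"ocher and D.~Kuske. Reachability in trace-pushdown systems. arXiv:2502.11630, 2025.

\bibitem{KRS09} M.~K\v{r}et\'{\i}nsk\'y, V.~\v{R}eh\'ak, and J.~Strej\v{c}ek. Reachability is decidable for weakly extended process rewrite systems. \emph{Inf. Comput.}, 207(6):671--680, 2009.

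\bibitem{OW07} J.~Ouaknine and J.~Worrell. On the decidability and complexity of Metric Temporal Logic over finite words. \emph{Log. Methods Comput. Sci.}, 3(1), 2007.

\bibitem{QR05} S.~Qadeer and J.~Rehof. Context-bounded model checking of concurrent software. In \emph{TACAS}, 2005.

\bibitem{S16} S.~Schmitz. Complexity hierarchies beyond Elementary. \emph{ACM Trans. Comput. Theory}, 8(1), 2016. arXiv:1312.5686.

\bibitem{SS11} S.~Schmitz and Ph.~Schnoebelen. Multiply-recursive upper bounds with Higman's Lemma. In \emph{ICALP}, 2011. arXiv:1103.4399.

\bibitem{Sh59} J.~C. Shepherdson. The reduction of two-way automata to one-way automata. \emph{IBM J. Res. Dev.}, 3(2):198--200, 1959.

\bibitem{Z18} G.~Zetzsche. Separability by piecewise testable languages and downward closures beyond subwords. In \emph{LICS}, 2018. arXiv:1802.07397.

\end{thebibliography}

\end{document}
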